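\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{center}
{\Large Onset of Chaos in the Duffing Oscillator with Fractional Damping: Sharpness of the Melnikov Amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the forced double well Duffing oscillator with weak damping proportional to a power $p$ of the velocity. We prove that the Melnikov amplitude $\mu_c$ is asymptotically the exact border between regular and chaotic vibration. Below $\mu_c$, for every $p>0$ and all forcing frequencies outside an explicit discrete set, every solution converges to a periodic one and the topological entropy is zero. For $0<p<1$ only one frequency is excluded. Above $\mu_c$, for every $p\ge0$ and every frequency, the oscillator visits the two wells in any prescribed order and the entropy is positive. This includes non-Lipschitz damping and dry friction, where the usual hypotheses of Melnikov theory fail.
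\end{abstract}

\section{Introduction}

The forced Duffing oscillator has been a standard model of chaotic vibration since the work of Ueda \cite{Ueda} and Holmes \cite{Holmes}. For a double well potential and smooth weak damping, a simple zero of the Melnikov function produces a horseshoe \cite{Melnikov,GH}. Ravindra and Mallik \cite{RM} and Trueba {\em et al.} \cite{Trueba} applied this criterion to power law damping. Borowiec, Litak and Syta \cite{BLS} treated fractional exponents. They obtained a critical forcing amplitude $\mu_c$, compared it with Lyapunov exponents, and interpreted it as a necessary condition for chaos. Two questions remain.

The first is whether chaos occurs above $\mu_c$ when the exponent is less than one. The damping is then not Lipschitz at the saddle, and it dominates the linear terms there. Litak {\em et al.} \cite{LBS} argued that the nonsmoothness adds no terms to the Melnikov integral, but they assumed a regular expansion of the invariant manifolds. The rigorous nonsmooth theory of Battelli and Fe\v{c}kan \cite{BF} keeps the saddle off the switching line. Calamai, Franca and Posp\'{\i}\v{s}il \cite{CFP} allow it on that line, but require one-sided fields of class $C^r$, $r>1$, and no sliding. The question is not a formality, since sliding near the saddle can prevent chaos even when the Melnikov condition holds \cite{FP}.

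The second is whether chaos is absent below $\mu_c$. The Melnikov function concerns only the primary separatrix intersections. In other homoclinic systems strange attractors exist without such intersections \cite{Wang,GSV}, and Cheng and Yang \cite{CY} report numerical evidence that the criterion is not necessary for the Duffing equation at finite damping. For linear damping, Haraux \cite{Haraux} proved that there are only three asymptotic regimes when the forcing is small enough. Further resonant responses can appear well below $\mu_c$. Their zones were analysed for smooth systems by Morozov and Shil'nikov \cite{Morozov,MS} and by Greenspan and Holmes \cite{GrH}; see also Robinson and Murdock \cite{RoM}. We know of no proof, even for linear damping, that all solutions remain asymptotically periodic up to the Melnikov amplitude.

Here we answer both questions for weak damping. The equation of motion is
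\begin{equation}\label{model}
\ddot x+\alpha\,\phi(\dot x)+\delta x+\gamma x^3=\mu\cos\omega t,\qquad \phi(v)=v|v|^{p-1},
\end{equation}
with $\delta<0<\gamma$ and $p\ge0$. Dry friction is the case $p=0$. There $\phi(0)=[-1,1]$, solutions are understood in the sense of Filippov, and sticking is allowed. Rescaling $x$ and $t$ leaves $\mu/\mu_c$ unchanged, so we take $\delta=-1$, $\gamma=1$. The potential is then
\begin{equation}
V(x)=-\frac{x^2}{2}+\frac{x^4}{4},
\end{equation}
and the natural frequency in either well is $\sqrt2$.

\section{Melnikov Analysis and Global Dynamics}

Put $v=\dot x$, $T=2\pi/\omega$ and $\mu=\kappa\alpha$. The unperturbed energy $H=v^2/2+V(x)$ satisfies
\begin{equation}\label{energy}
\dot H=\alpha\left(\kappa v\cos\omega t-|v|^{p+1}\right).
\end{equation}
Hence solutions exist for all future times. Since $\phi$ is monotone, the difference $w$ of two solutions obeys $\frac{d}{dt}(w^2+\dot w^2)\le C(w^2+\dot w^2)$ on bounded sets. Solutions are therefore unique forward in time and depend continuously on their data. We write $P$ for the Poincar\'e map over one period $T$, and $h_{\rm top}$ for the supremum of its topological entropy over compact forward invariant sets.

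The level $H=0$ contains the homoclinic orbits
\begin{equation}
x^*=s\sqrt2\,\sech(t-t_0),\qquad s=\pm1 .
\end{equation}
Integrating the bracket in Eq.~(\ref{energy}) along them gives the known Melnikov function \cite{Trueba,BLS}
\begin{equation}\label{mel}
M_s(t_0)=D_0\Big(s\,\frac{\mu}{\mu_c}\sin\omega t_0-1\Big),
\end{equation}
where, with B the Euler Beta function,
\begin{equation}\label{muc}
D_0=\int_{-\infty}^{\infty}|\dot x^*|^{p+1}dt=2^{\frac{p+1}{2}}\,{\rm B}\Big(\frac{p+2}{2},\frac{p+1}{2}\Big),\qquad
\mu_c=\frac{\alpha D_0}{\sqrt2\,\pi\omega}\cosh\frac{\pi\omega}{2}.
\end{equation}

We shall have to set aside the frequencies that resonate with small vibrations in a well:
\[
{\cal E}_p=\{\sqrt2\}\quad(0\le p<1),\qquad
{\cal E}_p=\{j\sqrt2/l:\ j,l\in\mathbb N,\ j\le p+1\}\quad(p\ge1).
\]
A solution is called {\em regular} if, as $t\to\infty$, it converges in position and velocity to a periodic solution whose period is a multiple of $T$.

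\begin{theorem}
Fix $p\ge0$, $\omega>0$ and $0<\eta<1/2$. There are $\alpha_0,C>0$ such that the following holds for $0<\alpha\le\alpha_0$.
\begin{itemize}
\item[(a)] Let $(1+\eta)\mu_c\le\mu\le\mu_c/\eta$, and let $k\ge C\ln(1/\alpha)$ be an integer. For every sequence of signs $(s_n)_{n\in\mathbb Z}$ there is a solution that stays in $|x|\le\eta$, apart from one swing around the well $x=s_n$ near each time $nkT$. Periodic sequences are realized by periodic solutions, and $h_{\rm top}\ge(\ln2)/k$.
\item[(b)] Let $0\le\mu\le(1-\eta)\mu_c$, $p>0$ and $\omega\notin{\cal E}_p$. Then every solution is regular, and $h_{\rm top}=0$.
\item[(c)] Let $0\le\mu\le(1-\eta)\mu_c$, with $p=0$ or $\omega\in{\cal E}_p$. Then every solution is regular or eventually stays within distance $\eta$ of one of the points $(\pm1,0)$. For $p=0$, $\omega\ne\sqrt2$, this distance is at most $C\alpha$.
\end{itemize}
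\end{theorem}

In particular, for $p>0$ and $\omega\notin{\cal E}_p$,
\begin{equation}\label{sharp}
\lim_{\alpha\to0}\ \frac{\inf\{\mu\ge0:\ h_{\rm top}>0\}}{\mu_c}=1 .
\end{equation}

We examine in turn the separatrix layer, large energies, the periodic orbits and the bottoms of the wells. Throughout, $0\le\kappa\le\kappa_1:=\mu_c/(\alpha\eta)$ and $K=\kappa_1+1$. The positive constants $c,C$, and those in $O(\cdot)$, do not depend on $\alpha$, $\kappa$ or the solution. On bounded sets the perturbing force is $O(\alpha)$. By Gronwall's inequality, a solution therefore stays $O(\alpha)$-close to the unperturbed one over any bounded time. This needs no Lipschitz bound on $\phi$.

\paragraph{Passage near the saddle.}
Let $0<r\le1/2$, and call $|x|\le r$ the {\em strip}. If $|H|\le r^2/4$, then $|v|<1$ in the strip and $v\neq0$ on its boundary.

\begin{lemma}\label{saddle}
Fix $r$ and $b>0$, and let $\alpha$ be small. Consider a solution during a time interval on which $|x|\le r$ and $|H|\le r^2/4$.
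\begin{itemize}
\item[(i)] The energy varies by at most $5Kr\alpha$.
\item[(ii)] If the solution enters the strip and keeps $|H|\ge b\alpha$ there, it leaves within time $O(\ln(1/\alpha))$. It leaves on the opposite side if $H>0$, and on the same side if $H<0$.
\item[(iii)] If the interval is unbounded to the right, the solution is regular.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|\dot H|\le K\alpha|v|$, so $H$ changes by at most $2Kr\alpha$ while $x$ is monotone. For $2K\alpha\le|x|\le r$,
\begin{equation}\label{convex}
\frac{d^2|x|}{dt^2}\ge\frac34|x|-K\alpha\ge\frac{|x|}{4}.
\end{equation}
Thus a zero of $v$ with $|x|>2K\alpha$ is the only zero on the interval. If there are several zeros, then $-2K^2\alpha^2\le H\le0$ at all of them. Split any compact subinterval at its first and last zero of $v$. The change of $H$ is at most $4Kr\alpha+2K^2\alpha^2\le5Kr\alpha$.

(ii) If $H\ge b\alpha$, then $v^2\ge2b\alpha+x^2/2$. The solution crosses the strip, in time $\int dx/|v|=O(\ln(1/\alpha))$. If $H\le-b\alpha$, then $|x|\ge\sqrt{2b\alpha}>2K\alpha$. By Eq.~(\ref{convex}), $|x|$ has a minimum at some time $t_*$, and $|x|\ge\sqrt{2b\alpha}\cosh((t-t_*)/2)$. This gives the claim.

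(iii) We use the usual argument for monotone periodic systems \cite{dMS}. The function $w(t)=x(t+T)-x(t)$ satisfies $\ddot w=\chi(t)w-\alpha g$, with $1/4\le\chi\le1$ and $g\dot w\ge0$. The negative parts $w_-$ and $\dot w_-$ of $w$ and $\dot w$ then obey
\[
\frac{d}{dt}(w_-^2+\dot w_-^2)\le2(w_-^2+\dot w_-^2).
\]
So the quadrant $w,\dot w\ge0$ is forward invariant, and likewise the opposite one. At a zero of $w$ we are in one of these quadrants. Hence $w$ eventually stops changing sign, and $x(t+nT)$ is eventually monotone in $n$ for each $t$. Since $\ddot x$ is bounded, these translates converge in $C^1[0,T]$. The orbit of $P$ therefore converges to a fixed point.
\end{proof}

Now fix
\[
b=\eta D_0/5,\qquad r\le\min\{\eta,\ b/(8K)\},
\]
with $r$ so small that $\ell={\rm arcosh}(\sqrt2/r)>T$. A homoclinic orbit spends time $2\ell$ outside the strip. Its two tails inside the strip contribute at most $2Kr$ to the Melnikov integral.

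Choose $\zeta<r^2/8$ small compared with $r$, and then $\alpha$ small. Outside the strip, a solution with $|H|\le2\zeta$ is as close as we wish to a homoclinic arc, and it enters the strip transversally in bounded time. If it leaves the strip on side $s$, it returns on that side at a time $t'$, after a swing whose duration is within $T/4$ of $2\ell$. By Eq.~(\ref{energy}), the swing changes the energy by $\alpha M_s(t'-\ell)$, with an error of at most $3Kr\alpha$.

Combine this with Lemma \ref{saddle}(i). A solution that enters the strip with energy $|H|\le\zeta$ either never leaves, or makes a swing on some side $s$ and enters again at time $t'$ with energy
\begin{equation}\label{cycle}
H'=H+\alpha\big(M_s(t'-\ell)+e\big),\qquad |e|\le b .
\end{equation}

\begin{lemma}\label{layer}
If $\mu\le(1-\eta)\mu_c$, every solution with $|H|\le\zeta$ for all large $t$ is regular.
\end{lemma}

\begin{proof}
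Here $M_s\le-5b$, so each cycle (\ref{cycle}) lowers the energy by at least $4b\alpha$. There can be only finitely many cycles, and Lemma \ref{saddle}(iii) applies.
\end{proof}

\paragraph{Chaos above the critical amplitude.}
We prove part (a) by shooting, in the spirit of Hastings and McLeod \cite{HM}. We use the following theorem of Papini and Zanolin \cite{PZ,PiZ}. Let $R$ be a rectangle, ${\cal K}\subset R$ compact, and $\psi:{\cal K}\to\mathbb R^2$ continuous. Suppose every path in $R$ joining the top and bottom edges has a subpath in $\cal K$ whose image lies in $R$ and joins these edges. Then $\psi$ has a fixed point in $\cal K$.

Let ${\cal I}=[\ell-T/4,\ell+T/4]$. Let $R_s$ be the rectangle of states entering the strip on side $s$, with coordinates $t\in{\cal I}$ and $|H|\le2b\alpha$. Given a second sign $s'$, let ${\cal U}\subset R_s$ consist of the states whose solutions leave the strip on side $s'$. By transversality, $\cal U$ is relatively open, and the next entry $(t',H')$ is a continuous function on it. The states leaving on side $-s'$ also form an open set. A relative boundary point of $\cal U$ therefore never leaves the strip, and by continuous dependence $t'\to\infty$ as we approach such a point. It follows that
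\[
{\cal K}_{ss'}=\{(t,H)\in{\cal U}:\ t'\in{\cal I}+kT,\ |H'|\le2b\alpha\}
\]
is compact.

On the edges $H=\pm2b\alpha$, Lemma \ref{saddle}(i) keeps $|H|\ge b\alpha$ during the passage. By Lemma \ref{saddle}(ii), one of these edges lies in $\cal U$, with $t'=O(\ln(1/\alpha))$ on it, and the other is disjoint from $\cal U$. Follow any path from the first edge to the second. Before the path first leaves $\cal U$, the time $t'$ runs from $O(\ln(1/\alpha))$ to infinity. If $k\ge C\ln(1/\alpha)$, there is a subpath on which $t'$ stays in ${\cal I}+kT$ and goes from one end of this interval to the other.

By Eq.~(\ref{mel}), $M_{s'}(t'-\ell)\ge5b$ at one end and $M_{s'}(t'-\ell)\le-5b$ at the other. By Eq.~(\ref{cycle}), $H'\ge2b\alpha$ at the first and $H'\le-2b\alpha$ at the second. So the map $(t,H)\mapsto(t'-kT,H')$ takes a smaller subpath, contained in ${\cal K}_{ss'}$, to a path in $R_{s'}$ joining its top and bottom edges.

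This property is preserved under composition. The fixed point theorem gives a periodic solution for every periodic sequence $(s_n)$. A diagonal limit in the compact sets ${\cal K}_{s_ns_{n+1}}$ gives a solution for every sequence. Its $n$th swing ends in ${\cal I}+nkT$. Since $\ell>T$, this swing covers the time $nkT$, and so $s_nx(nkT)\ge r$.

Finally, consider the points whose forward $P^k$-orbit stays in $\{|x|\ge r,\ |H|\le1\}$. They form a compact set, on which the sign of $x$ defines a continuous semiconjugacy of $P^k$ onto the full one-sided shift on two symbols. Hence $h_{\rm top}\ge(\ln2)/k$, and part (a) is proved.

\paragraph{Large energies.}

\begin{lemma}\label{bound}
There is $H_1$, independent of $\alpha\le1$, such that every solution has $H\le H_1$ for all large $t$.
\end{lemma}

\begin{proof}
The function $\tilde H=H-\mu x\cos\omega t$ has derivative $\alpha(\kappa\omega x\sin\omega t-|v|^{p+1})$. Fix $\tau\le1$ with $4\kappa_1\omega\tau\le1$. Take an interval of length $\tau$ over which $\tilde H$ does not drop by $\alpha$ or more, and let $X=\max|x|$ on it. Then $\int|v|^{p+1}\le1+X/4$. Consequently $\int|v|$ and $\int|\phi(v)|$ are at most $2+X/4$.

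If $X\ge8$, it follows that $|x|\ge X/2$ on the whole interval. Multiply Eq.~(\ref{model}) by a fixed smooth nonnegative bump function supported there, and integrate the term $\ddot x$ by parts twice. This gives $X^3\le C(1+X)$. So $X\le C$ in all cases. Then $\int|v|$ and $\int|\dot v|$ are bounded, and hence so is $|v|$.

We have shown that $\tilde H(t+\tau)\le\max\{\tilde H(t)-\alpha,\,C\}$ for all $t$. Thus eventually $\tilde H\le C$, which bounds $H$.
\end{proof}

\paragraph{Periodic orbits and resonances.}
For $h\in(-1/4,0)\cup(0,\infty)$, let $\Pi(h)$ be the period of an unperturbed orbit of energy $h$. For the inner orbits substitute $x^2=1+\varrho\cos\varphi$, with $\varrho=\sqrt{1+4h}$. For the outer ones substitute $x=X\cos\varphi$, with $V(X)=h$. This gives, respectively,
\[
\Pi=\int_0^{2\pi}\frac{d\varphi}{\sqrt{2(1+\varrho\cos\varphi)}},\qquad
\Pi=\int_0^{2\pi}\frac{d\varphi}{\sqrt{X^2(1+\cos^2\varphi)/2-1}} .
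\]
The first integral is even in $\varrho$ and has a positive second derivative. The second has a negative derivative in $X$. Hence $\Pi'(h)\neq0$.

Let $x_-<x_+$ be the turning points. The dissipation over one orbit is $\alpha D(h)$, where
\[
D(h)=\oint|v|^{p+1}dt=2\int_{x_-}^{x_+}\big[2(h-V(x))\big]^{p/2}dx .
\]
Differentiation shows that $D'(h)>0$ for all $p\ge0$.

Call $h$ {\em resonant} if $\Pi(h)$ is a multiple of $T$. In $[-1/4,H_1]$ the resonant energies accumulate only at $0$.

\begin{lemma}\label{nonres}
Let $[h_1,h_2]\subset(-1/4,0)\cup(0,\infty)$ contain no resonant energy. For small $\alpha$, every solution has $H\notin[h_1,h_2]$ for all large $t$.
\end{lemma}

\begin{proof}
Choose $\nu>0$ so that $J=[h_1-\nu,h_2+\nu]$ has the same property. Along unperturbed orbits with energy in $J$, the integral of $ve^{i\omega t}$ over any time interval is uniformly bounded. Indeed, the contributions of complete orbits form a geometric sum with ratio $e^{i\omega\Pi(h)}\ne1$. The integral of $|v|^{p+1}$ grows linearly. By Eq.~(\ref{energy}), there is a fixed $\Theta$ such that, for small $\alpha$,
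\[
H(t)\in J\quad\Longrightarrow\quad H(t+\Theta)\le H(t)-\alpha .
\]
At these and lower energies, $H$ changes by $O(\alpha)$ within time $\Theta$. A solution that visits $[h_1,h_2]$ therefore falls below $h_1-\nu$, and afterwards stays below $h_1-\nu+O(\alpha)<h_1$.
\end{proof}

The next lemma is the main step. Reduction of a resonance to a pendulum is classical \cite{Morozov,MS,GrH}, but a truncated pendulum equation does not exclude thin chaotic layers. We work with the exact return map. The argument also covers degenerate resonant orbits, so it is uniform in $\kappa$.

\begin{lemma}\label{res}
Let $\Pi(h_m)=mT$. There is $\nu>0$ such that, for small $\alpha$, every solution with $|H-h_m|\le\nu$ for all large $t$ is regular.
\end{lemma}

\begin{proof}
{\em Step 1: the return map.} The symmetry $x(t)\mapsto-x(t+T/2)$ lets us ignore the left well. Consider the return map to the section $v=0$ near the right turning point, in the coordinates $(t,h)$ with $h=V(x)$.

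This map is $C^\infty$ in $(t,h,\alpha,\mu)$ for every $p\ge0$. Away from $v=0$ the vector field is smooth. Near a turning point, take $v$ as the independent variable:
\[
\frac{dx}{dv}=\frac vW,\qquad\frac{dt}{dv}=\frac1W,\qquad W=-V'(x)+\mu\cos\omega t-\alpha\phi(v)\ne0 .
\]
On each side of $v=0$, the right-hand sides and all their derivatives in $(x,t,\alpha,\mu)$ are continuous up to $v=0$. This is all that smooth dependence on data and parameters requires. Thus
\[
t'=t+\Pi(h)+\alpha Z(t,h),\qquad h'=h+\alpha A(t,h),
\]
where $A$ and $Z$ are $T$-periodic in $t$ and smooth also in $(\alpha,\kappa)$. By Eq.~(\ref{energy}), at $\alpha=0$ we have
\[
A=\kappa\,{\rm Re}\big(\beta(h)e^{i\omega t}\big)-D(h)
\]
for some complex function $\beta$.

The Jacobian of the map is $1+\alpha{\cal J}+O(\alpha^2)$, with ${\cal J}=Z_t+A_h-\Pi'A_t$ evaluated at $\alpha=0$. At this order damping and forcing contribute additively. The damping is autonomous and contributes $-D'(h)$. With forcing alone, the map preserves the flux form $(1-\mu\cos\omega t/V'(x))\,dt\wedge dh$. At $h=h_m$ a point returns within $O(\mu)$ of itself modulo $T$, so the Jacobian is then $1+O(\mu^2)$. Therefore
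\begin{equation}\label{jac}
{\cal J}(t,h_m)=-\sigma,\qquad\sigma=D'(h_m)>0 .
\end{equation}

{\em Step 2: a difference equation.} Let $t_n$ be the return times of the solution, and put
\[
\theta_n=t_n-nmT,\qquad y_n=\theta_{n+1}-\theta_n,\qquad d_n=y_n-y_{n-1}.
\]
Take $\alpha\le\nu$, so that $y_n=O(\nu)$. In the rest of this proof the constants do not depend on $\nu$. Since $\Pi'\ne0$, the pair $(\theta_n,y_{n-1})$ determines the $(n-1)$th point on the section. Hence $d_n=\alpha G(\theta_n,y_{n-1})$, with $G$ smooth and $T$-periodic in $\theta$. At $\alpha=0$,
\[
G(\theta,y)=\Pi'(h)A(\theta-y,h)+Z(\theta,h)-Z(\theta-y,h),\qquad\Pi(h)=mT+y .
\]
Let $f(\theta)=G(\theta,0)$ and $\lambda=\Pi''(h_m)/\Pi'(h_m)^2$. Differentiating in $y$ and using Eq.~(\ref{jac}), we find $G_y(\theta,0)=\lambda f(\theta)-\sigma+O(\alpha)$. Thus
\begin{equation}\label{diff}
d_n=\alpha f(\theta_n)+\alpha y_{n-1}\big(\lambda f(\theta_n)-\sigma+O(\nu)\big).
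\end{equation}

Up to $O(\alpha)$ in $C^2$, the function $f$ is the nonzero constant $-\Pi'(h_m)D(h_m)$ plus a sinusoid. So $f+f''/\omega^2$ never vanishes, and the zeros of $f$ are isolated. The reflection $(\theta,y)\mapsto(-\theta,-y)$ preserves the form of Eq.~(\ref{diff}) and the value of $\sigma$. We may therefore assume that the mean of $f$ is $\bar f\ge c>0$. Let $F$ be a primitive of $f$.

{\em Step 3: $\theta_n$ is bounded above.} Suppose not. Choose a minimum point $\theta_*>\theta_0$ of the periodic function $F(\theta)-\bar f\theta$. Then $f(\theta_*)=\bar f$, and
\[
F(\theta)-F(\theta_*)\ge\bar f\,(\theta-\theta_*)\qquad(\theta\ge\theta_*).
\]
There is a fixed $\rho>0$ such that $f\ge\bar f/2$ on $[\theta_*,\theta_*+\rho]$. Let $j$ be the first index with $\theta_j\ge\theta_*$, so that $y_{j-1}>0$. We show by induction that $y_n>0$ for all $n\ge j$.

Assume $y_{j-1},\dots,y_{n-1}>0$. If $\theta_n\le\theta_*+\rho$, then $d_n>0$ by Eq.~(\ref{diff}), and $y_n>0$. Otherwise, for $j\le i\le n$,
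\[
y_i^2-y_{i-1}^2\ge2y_{i-1}d_i\ge2\alpha\big(F(\theta_i)-F(\theta_{i-1})-C\nu y_{i-1}\big).
\]
We sum over $i$ and use $\theta_{j-1}=\theta_*+O(\nu)$. For small $\nu$ this gives
\begin{equation}\label{run}
y_n^2\ge2\alpha\big((\bar f-C\nu)(\theta_n-\theta_*)-C\nu\big)\ge\alpha\bar f\,(\theta_n-\theta_*).
\end{equation}
Hence $|y_n|\ge\sqrt{\alpha\bar f\rho}>|d_n|$ for small $\alpha$. Since $y_n>d_n$, we again get $y_n>0$. The induction is complete. Now Eq.~(\ref{run}) makes $y_n$ unbounded, which is a contradiction.

{\em Step 4: convergence.} Let $Y_N=\sum_{n\le N}y_n^2$. All sums below run over $1\le n\le N$, and $\simeq$ denotes equality up to terms bounded independently of $N$. Smoothness of $G$ gives $|d_{n+1}-d_n|\le C\alpha(|y_n|+|y_{n-1}|)$. Summation by parts then yields
\begin{equation}\label{dsum}
\sum d_n^2\simeq-\sum y_n(d_{n+1}-d_n)\simeq O(\alpha Y_N).
\end{equation}
Inserting $\alpha f(\theta_n)=d_n+O(\alpha|y_{n-1}|)$ in the second term of Eq.~(\ref{diff}), we obtain
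\[
d_n=\alpha f(\theta_n)-\alpha\sigma y_{n-1}+\lambda y_{n-1}d_n+O(\alpha\nu|y_{n-1}|).
\]
Multiply by $y_n+y_{n-1}$ and sum. The left side telescopes. On the right, the trapezoidal rule and Eq.~(\ref{dsum}) give
\begin{align*}
\sum(y_n+y_{n-1})f(\theta_n)&\simeq\sum y_n\big(f(\theta_n)+f(\theta_{n+1})\big)\simeq2F(\theta_N)+O(\nu Y_N),\\
\sum(y_n+y_{n-1})y_{n-1}&\simeq2Y_N-\tfrac12\sum d_n^2\simeq(2+O(\alpha))Y_N,\\
\sum(y_n+y_{n-1})y_{n-1}d_n&=\sum\Big(\tfrac23(y_n^3-y_{n-1}^3)+O(\nu d_n^2)\Big)\simeq O(\alpha\nu Y_N).
\end{align*}
Altogether,
\[
(\sigma+O(\nu))\,Y_N\simeq F(\theta_N).
\]
The right side is bounded above, by Step 3 and $\bar f>0$. For small $\nu$ it follows that $\sum y_n^2<\infty$. Hence $y_n\to0$, and by Eq.~(\ref{diff}) also $f(\theta_n)\to0$. The zeros of $f$ are isolated, so $\theta_n$ converges to one of them. The points on the section thus converge, modulo $mT$, to a fixed point of the return map. That point is an $mT$-periodic solution.
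\end{proof}

\paragraph{Small vibrations in a well.}

\begin{lemma}\label{well}
Let $\omega\notin{\cal E}_p$. There is $\nu>0$ such that the following holds for small $\alpha$. A solution with $H\le-1/4+\nu$ for all large $t$ is regular if $p>0$. If $p=0$, it eventually stays within $O(\alpha)$ of $(1,0)$ or $(-1,0)$.
\end{lemma}

\begin{proof}
By symmetry consider the right well. Put $u=x-1$ and $U(u)=u^2+u^3+u^4/4$, so that
\[
\ddot u+U'(u)=\mu\cos\omega t-\alpha\phi(\dot u).
\]
Let $u_0=\mu\cos\omega t/(2-\omega^2)$ be the linear response.

{\em Case $0\le p<1$.} The function $w=u-u_0$ satisfies
\[
\ddot w+U'(w)=-\alpha\phi(\dot u)+O(\alpha|w|+\alpha^2).
\]
Let $a^2=\dot w^2/2+U(w)$ at the start of a forcing period, and suppose $a\ge L\alpha$ with $L$ a large constant. During that period, $(w,\dot w)$ is within $O(a^2+\alpha)$ of a harmonic oscillation of amplitude comparable to $a$. For large $L$ and small $\nu$ we get $\int|\dot u|^{p+1}\ge ca^{p+1}$. The change of $a^2$ over the period is therefore
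\[
-\alpha\int\phi(\dot u)(\dot u-\dot u_0)\,dt+O(\alpha a^2)\le-\alpha a^{p+1}\big(c-C/L-Ca^{1-p}\big)\le-\tfrac c2\,\alpha a^{p+1}.
\]
If instead $a\le L\alpha$, then $a$ remains $O(\alpha)$ during the next period. So eventually $|u|+|\dot u|\le C\alpha$. This settles $p=0$.

Now let $0<p<1$, and let $w$ be the difference of two solutions obeying this bound. Then $\ddot w+\alpha g+\chi(t)w=0$, where $g$ is the difference of the two values of $\phi$. Here
\[
1\le\chi\le3,\qquad|\dot\chi|\le C\alpha,\qquad g\dot w\ge p(C\alpha)^{p-1}\dot w^2 .
\]
For small $\alpha$ it follows that
\[
\frac{d}{dt}\Big(\frac{\dot w^2}{\chi}+w^2\Big)=-\frac{2\alpha g\dot w}{\chi}-\frac{\dot\chi\,\dot w^2}{\chi^2}\le-(c\alpha^p-C\alpha)\dot w^2\le-\tfrac c2\alpha^p\dot w^2 .
\]
Thus $\dot w$ is square integrable. It is also Lipschitz, so $\dot w\to0$. Then $g\to0$ and $w^2$ converges. A nonzero limit would keep $\ddot w$ away from zero, so $w\to0$.

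Applied to $u(t+T)$ and $u(t)$, this shows that every limit point of the $P$-orbit is a fixed point. Applied to the resulting periodic solution and $u$, it shows that $u$ is regular.

{\em Case $p\ge1$.} Now $\phi$ is $C^1$ and $e^{i\sqrt2T}\neq1$. The implicit function theorem gives a $T$-periodic solution $u_*$ with $u_*=u_0+o(\mu)$ in $C^1$ as $\alpha\to0$. For $w=u-u_*$ and $z=(w,\dot w)$,
\begin{equation}\label{weq}
\ddot w+U'(u_*+w)-U'(u_*)=-\alpha g,\qquad g=p\,\dot w\int_0^1|\dot u_*+s\dot w|^{p-1}ds .
\end{equation}
By homogeneity, the last integral is comparable to $(|\dot u_*|+|\dot w|)^{p-1}$.

Let $\Psi^t$ be the flow of Eq.~(\ref{weq}) from time $0$ to $t$ with $g$ omitted. It preserves area and fixes the origin. For $0\le t\le T$ it is $O(\mu)$-close, with its derivatives in $z$, to the flow of $H_0=\dot w^2/2+U(w)$.

We use the Birkhoff normal form \cite{SM}. If the multiplier of an elliptic fixed point of an area preserving map is not a root of unity of order $\le N$, then in suitable coordinates $\xi\in\mathbb C$ the map is a rotation through an angle depending on $|\xi|^2$, up to $O(|\xi|^N)$. The hypothesis holds for $\Psi^T$ with $N=\lfloor p\rfloor+1$, because $\omega\notin{\cal E}_p$.

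Start from analytic symplectic coordinates in which $H_0={\cal H}(|\xi|^2)$. For $\mu=0$ the map is then exactly in normal form. The finitely many normalizing transformations depend smoothly on the Taylor coefficients of $\Psi^T$, and we take them to be the identity when $\mu=0$. Both they and the remainder therefore change by $O(\mu)$. In the new coordinates put $Q={\cal H}(|\xi|^2)$. Then
\[
\nabla(Q-H_0)=O(\mu|z|),\qquad Q\circ\Psi^T-Q=O(\mu|z|^{N+1}).
\]

The function $Q_t=Q\circ(\Psi^t)^{-1}$ is conserved when $g$ is omitted, and $\partial Q_t/\partial\dot w=\dot w+O(\mu|z|)$. Over one forcing period, starting with $|z|=a$, the true solution therefore has
\[
\Delta Q=-\alpha\int_0^Tg\,\big(\dot w+O(\mu a)\big)\,dt+O(\mu a^{N+1}).
\]
During this period $z$ is a harmonic oscillation up to an error $O((a+\alpha)a)$. So $|\dot w|\ge ca$ and $|\dot u_*|\ge c\mu$ hold together for at least half of the period. Consequently
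\[
\Delta Q\le-\alpha(c-C\mu)(a+\mu)^{p-1}a^2+C\kappa_1\alpha a^{N+1}\le-\tfrac c2\,\alpha a^{p+1},
\]
since $N>p$ and $a$ is small. As $Q$ is comparable to $|z|^2$, we conclude that $z\to0$.
\end{proof}

\paragraph{Regular motion below the critical amplitude.}
We can now prove parts (b) and (c). Take $\zeta$ as in Lemma \ref{layer}. Take $\nu$ so small that $H<-1/4+\nu$ lies within distance $\eta$ of $(\pm1,0)$, and that Lemma \ref{well} holds if $\omega\notin{\cal E}_p$. Decreasing them if necessary, assume that $\pm\zeta$ and $-1/4+\nu$ are not resonant.

Outside the zones $|h|<\zeta$ and $h<-1/4+\nu$ there are finitely many resonant energies in $[-1/4,H_1]$. Surround each by an open zone to which Lemma \ref{res} applies, keeping all zones disjoint. The rest of $[-1/4,H_1]$ is a finite union of compact nonresonant intervals.

Take $\alpha$ small enough for these finitely many applications of the lemmas. By Lemmas \ref{bound} and \ref{nonres}, the energy of any solution eventually lies in the union of the zones. By continuity it stays in one of them. Lemmas \ref{layer}, \ref{res} and \ref{well} then give the asserted behaviour.

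In case (b) every recurrent point of $P$ is periodic. Every ergodic invariant probability measure is therefore carried by a periodic orbit, and the variational principle gives $h_{\rm top}=0$. This completes the proof of the Theorem.

\section{Summary and Conclusions}

For weak power law damping, the Melnikov amplitude marks the onset of chaos in the whole phase space, in the sense of Eq.~(\ref{sharp}). The convergence statement (b) is, to our knowledge, new for every exponent, including linear damping. The existence statement (a) is new for $0\le p<1$, while for larger exponents it agrees with the smooth theory.

Only Lemma \ref{layer} uses the inequality $\mu<\mu_c$. So for $p>0$, $\omega\notin{\cal E}_p$ and bounded $\mu/\alpha$, any solution that is not regular ends in a thin layer around the separatrix. The resonances away from that layer carry no chaos.

Borowiec {\em et al.} \cite{BLS} noted that small exponents give larger Lyapunov exponents but a higher Melnikov amplitude, and left open which way the stability against chaos really changes. For weak damping the Theorem decides this. Since $|\dot x^*|\le1/\sqrt2$, the quantity $D_0$ in Eq.~(\ref{muc}) decreases strictly with $p$. Take $\delta=-1$, $\gamma=1$, $0<p_1<p_2$ and $\omega\notin{\cal E}_{p_1}$. At equal small $\alpha$ there is then a range of amplitudes in which the oscillator with exponent $p_2$ is chaotic, while every motion with exponent $p_1$ is regular. The smaller exponent delays chaos.

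The result is asymptotic. We have not computed $\alpha_0$, and we do not describe the window $|\mu/\mu_c-1|<\eta$. The chaotic set need not be attracting, which is consistent with the transient chaos observed in \cite{BLS}. For dry friction and for the exceptional frequencies, we have excluded chaos below $\mu_c$ everywhere except in small neighbourhoods of the two well bottoms. Whether it can occur there remains open.

\end{document}
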